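\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[shortlabels]{enumitem}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\eqA}{\mathscr{A}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Which map germs have good real pictures?}
\author{Claude}
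\date{Autonomous unpublished manuscript}

\begin{abstract}
Breva Ribes and Gim\'enez Conejero gave a necessary condition for a corank one germ $(\CC^n,0)\to(\CC^p,0)$ to have a good real perturbation. We prove that it is sufficient when $n>(p-n)(p-n+1)$, and that the unstable germs satisfying it form two explicit families. For $p=n+1$ and $3\leq n\leq 9$ we remove the hypothesis on the corank, which completes the classification in these dimensions. For $p=n+1$ and every $n\geq3$, we show that no unstable germ of type $\Sigma^{2,0}$ has a good real perturbation.
\end{abstract}

\maketitle

\section{Introduction}

The image of a stable perturbation of a germ $f:(\CC^n,0)\to(\CC^p,0)$, $n<p$, carries vanishing homology. The germ has a \emph{good real perturbation} when one of its real forms shows all this homology in the real image (Definition~\ref{def:good}). We ask which germs have this property. For background on singularities of maps we refer to \cite{MN}.

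The closest earlier result is the following theorem of Breva Ribes and Gim\'enez Conejero. Write $c=p-n$, and let $d_k=p-kc$ be the expected dimension of the multiple point space $D^k(f)$.

\begin{thm}[{\cite[Theorem 4.14]{BG}}]
If an $\eqA$-finite germ $f$ of corank one has a good real perturbation, then $\mu(D^k(f))\leq1$ whenever $d_k>0$.
\end{thm}

They suggest that this condition may characterise the germs with good real perturbations. That requires proving the converse and excluding higher corank. We address both, and we list the germs.

Suppose that $N=n+1-(c+1)(q-1)\geq0$. Take $w\in\CC^N$ and put $w^2=\sum w_j^2$. For $q\geq3$ consider
\[
\Big(\mathbf x,\ y^q+hy^{q-2}+\sum_{l=1}^{q-3}b_ly^l,\ \sum_{l=1}^{q-1}a_{1,l}y^l,\ \dots,\ \sum_{l=1}^{q-1}a_{c,l}y^l\Big),
\]
where $\mathbf x$ stands for the $n-1$ variables other than $y$. We call this germ
\[
\Phi_q\ \text{ if }\ h=a_{1,q-1}+w^2,\qquad \Psi_q\ \text{ if }\ h=a_{1,q-1}^2+\dots+a_{c,q-1}^2+w^2.
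\]
We also put $\Phi_2=(\mathbf x,y^2,y(y^2+w^2),a_2y,\dots,a_cy)$.

A corank two germ is \emph{of type $\Sigma^{2,0}$} if the ideal defining its local algebra in $\CC\{x,y\}$ contains a function with non-degenerate quadratic part. This is the generic case in corank two. Our main result is the following.

\begin{thm}[\ref{main}]
Let $f:(\CC^n,0)\to(\CC^{n+1},0)$, $n\geq3$, be unstable and $\eqA$-finite. Assume that $n\leq9$, or that $f$ has corank one, or that $f$ is of type $\Sigma^{2,0}$. The following are equivalent:
\begin{enumerate}[(i)]
\item $f$ has a good real perturbation;
\item $f$ has corank one and $\mu(D^k(f))\leq1$ whenever $d_k>0$;
\item $f$ is $\eqA$-equivalent to some $\Phi_q$ or $\Psi_q$.
\end{enumerate}
\end{thm}

In corank one we prove the same equivalence in every codimension $c$, provided that $n>c(c+1)$ (Theorem~\ref{thm:corankone}). Higher corank is excluded by means of Theorem~\ref{thm:one}, which bounds by one the alternating Betti numbers of multiple point spaces without assuming corank one. We do not settle the case of germs of corank at least two that are not of type $\Sigma^{2,0}$ when $n\geq10$; see Remark~\ref{rem:open}.

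The subject was started by Mond \cite{Mond}, and the classification for $(n,p)=(2,3)$ is due to Marar and Mond \cite{MM96}. The germs $\Phi_q$ are the corank one germs of $\eqA_e$-codimension one. Their good real perturbations were found by Cooper, Mond and Wik Atique \cite{CMW} and by Houston \cite{Hou02,Hou05}. For $(n,p)=(3,4)$, the germ $\Psi_3$ is the singularity $Q_2$, which is treated in \cite[Section 7]{BG}. Generalisations of $Q_2$ appear in the classification of Houston and Wik Atique \cite{HW}, and we follow their use of liftable vector fields. In corank two, Mond and Wik Atique \cite{MW} showed that one particular germ $(\CC^5,0)\to(\CC^6,0)$ has no good real perturbation. The use of Smith theory for this problem comes from \cite{Mond,BG}.

\subsection{Structure of the article}
Section~\ref{sec:prelim} collects the topological tools. Section~\ref{sec:fat} shows that certain fat points split into real points in essentially one way. This is used in Section~\ref{sec:top} to prove Theorem~\ref{thm:one}. Section~\ref{sec:one} classifies the germs of corank one, Section~\ref{sec:two} deals with higher corank, and Section~\ref{sec:final} proves the main theorem.

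\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}
The germs under study are $\eqA$-finite monogerms that have corank one, or are of type $\Sigma^{2,0}$, or lie in Mather's nice dimensions. Such germs have stabilisations; in the first two cases this is because only finitely many contact classes occur nearby. The \emph{multiplicity} of $f$ is the dimension of its local algebra. A germ is \emph{real} if it has real coefficients, and $f^\RR$ is then its restriction to real points. Representatives are taken over a closed Milnor ball $B$ of the target. Cohomology has coefficients in $\FF_2$ unless stated otherwise.

\begin{definition}\label{def:good}
A real stabilisation $f_s$, $0<s\ll1$, of a real germ is \emph{good} if $\beta_i(\im f_s^\RR)=\beta_i(\im f_s)$ whenever the latter is not zero. A complex germ has a \emph{good real perturbation} if it is $\eqA$-equivalent to a real germ with a good stabilisation.
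\end{definition}

For a map $g$ and $k\geq2$, let $E^k(g)$ be the space of ordered $k$-tuples of distinct points with the same image, and let $U^k(g)=E^k(g)/\Sigma_k$. If $g$ is stable, these are manifolds of dimension $d_k$ with boundary over $\partial B$. In that case $D^k(g)$ is the closure of $E^k(g)$, and we put $\Delta^k(g)=D^k(g)\setminus E^k(g)$. Thus $H_c^*(E^k)=H^*(D^k,\Delta^k)$. In the complex case, $D^k$ and $\Delta^k$, and their quotients by $\Sigma_k$, have no cohomology above degrees $d_k$ and $d_k-1$ respectively, by Hamm's theorem on Stein spaces \cite{Hamm}.

A real germ $f$ \emph{has real $k$-tuple points} if $E^k(f^\RR)$ accumulates at the origin. Equivalently, $U^k(f_s^\RR)$ has non-empty boundary.

\subsection{Smith theory}
Let $G=\mathbb Z/2$ act on a compact subanalytic pair $(X,A)$; for us the action is complex conjugation. Write $H_G^*(\mathrm{pt})=\FF_2[\kappa]$. We use three standard facts \cite[Chapter VII]{Bredon}.
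\begin{enumerate}[(S1)]
\item We have $\dim H^*(X^G,A^G)\leq\dim H^*(X,A)$, with equality if and only if $H_G^*(X,A)\to H^*(X,A)$ is onto.
\item The sequence $H_G^{i-1}(X)\xrightarrow{\ \kappa\ }H_G^i(X)\to H^i(X)$ is exact.
\item Restriction $H_G^i(X)\to H_G^i(X^G)$ is bijective for $i>\dim X$.
\end{enumerate}
A class $\tau\in H_G^i(X)$ restricts at a point $x\in X^G$ to $v_\tau(x)\kappa^i$. We call $v_\tau:X^G\to\FF_2$ the \emph{value} of $\tau$. It is locally constant, and $v_{\kappa\tau}=v_\tau$.

\subsection{Multiple points of stable perturbations}
Let $\mu_k(f)$ be the $d_k$-th alternating Betti number of $D^k(f_s)$. The rational alternating homology of $D^k$ is dual to $H_c^*(U^k;\QQ_{\mathrm{sgn}})$. Item (i) below is a version of a theorem of Houston \cite{Hou97}.

\begin{lemma}\label{lem:lef}
Let $F$ be a stable unfolding of $f$ that contains the stabilisation $f_s$, taken over a Milnor ball.
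\begin{enumerate}[(i)]
\item Over any field, $H_c^*(E^k(f_s))$ and $H_c^*(U^k(f_s))$ are concentrated in degree $d_k$. Their dimensions are $k!\,\mu_k(f)$ and $\mu_k(f)$.
\item $H^i(E^k(F),E^k(f_s))=0$ for $i\leq d_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(s,v)\in\CC\times\CC^e$ be the parameters of $F$, with $v=0$ giving $f_s$. Put $d=d_k$, and let $\varpi$ be the map from $E^k(F)$ to the target. We use the perverse $t$-structure \cite[Chapter 5]{Dimca}. Recall that the constant sheaf $\Bbbk$ on a subspace of $\CC^m$ given by $r$ equations lies in ${}^pD^{\geq m-r}$.

Both $R\varpi_*\Bbbk$ and $\varpi_!\Bbbk$ lie in ${}^pD^{\geq d+1+e}$. For the first, $E^k(F)$ is a manifold of dimension $d+1+e$ and $\varpi$ is quasi-finite. For the second we use induction on $k$. The $k$-fold fibre product of $F$ is finite over the target, and its constant sheaf satisfies the bound by counting equations. The complement of $E^k(F)$ in it is a union of copies of the spaces $E^l(F)$, $l<k$, which satisfy stronger bounds. The exact triangle of the pair gives the claim.

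The restrictions of the two complexes to $v=0$ therefore lie in ${}^pD^{\geq d+1}$. Their vanishing cycles along $s$ are supported at the origin, since $F$ is a locally trivial unfolding elsewhere. By $t$-exactness of vanishing cycles, the cohomology of the ball relative to the Milnor fibre vanishes in degrees $\leq d$. For $R\varpi_*\Bbbk$ this is (ii).

The stalk of $\varpi_!\Bbbk$ at the origin is zero, so $H_c^i(E^k(f_s))=0$ for $i<d$. The spectral sequence of the covering gives the same for $U^k(f_s)$. Vanishing for $i>d$ follows from Hamm's theorem, and the dimensions follow by taking Euler characteristics.
\end{proof}

The next lemma is essentially \cite[Theorem 4.3]{BG}.

\begin{lemma}\label{lem:good}
Every real stable perturbation $f_s$ of a real germ $f$ satisfies $\dim H_c^*(U^k(f_s^\RR))\leq\mu_k(f)$. If $f_s$ is good, equality holds and this cohomology is concentrated in degree $d_k$. In particular, $U^k(f_s^\RR)$ then has exactly $\mu_k(f)$ components without boundary.

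Conversely, $f_s$ is good if $D^k(f_s^\RR)$ and $D^k(f_s)$ have the same alternating Betti numbers for all $k$.
\end{lemma}

\begin{proof}
The space $U^k(f_s^\RR)$ is open and closed in $U^k(f_s)^G$, so the inequality follows from (S1).

The image-computing spectral sequence \cite{GM,Hou97} has the alternating homology of $D^k$ in its $(k-1)$-th column and converges to the homology of the image. For $f_s$ it degenerates for reasons of degree, and $D^k$ contributes $\mu_k$ classes of degree $d_k+k-1$. This also proves the converse statement.

For $f_s^\RR$, the $i$-th alternating Betti number of $D^k$ is at most $\dim H_c^i(U^k(f_s^\RR))$ by universal coefficients. Hence $D^k$ contributes at most $\mu_k$ classes, all of degree at most $d_k+k-1$. If $f_s$ is good, comparing total Betti numbers shows that it contributes exactly $\mu_k$. Comparing the sums of the degrees then shows that they all come from $i=d_k$.
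\end{proof}

\subsection{Deformations}
We say that $f$ \emph{deforms to} $g$ if $g$ is the germ at the origin of $f_u$, for a small value $u$ of the parameter of some unfolding.

\begin{definition}
Let $d_k>0$. A real germ $f$ \emph{satisfies $(*_k)$} if either $\mu_k(f)=0$, or $\mu_k(f)=1$ and $f$ has no real $k$-tuple points.
\end{definition}

\begin{lemma}\label{lem:deform}
Let $d_k>0$.
\begin{enumerate}[(i)]
\item If $f$ deforms to $g$, then $\mu_k(g)\leq\mu_k(f)$.
\item In a holomorphic family of germs over a connected curve, $\mu_k$ takes its minimum value outside a discrete set.
\item Condition $(*_k)$ is inherited by real deformations.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $d=d_k$. In the base of a stable unfolding choose a line through $u$ whose general point is stable, and take $u'$ on it close to $u$. Then $E^k(g_{u'})$ is a closed subset of $E^k(f_{u'})$. The vanishing cycles of $\varpi_!\FF_2$ at $u$ are supported at finitely many points, and $H_c^d(E^k(g_{u'}))$ is a direct summand of them. The next term of the vanishing cycle sequence is $H_c^{d+1}(E^k(f_u))$, which is zero by Hamm's theorem. Hence
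\begin{equation}\label{eq:restr}
H_c^d(E^k(f_{u'}))\longrightarrow H_c^d(E^k(g_{u'}))
\end{equation}
is onto. This proves (i).

For (ii), add locally a stabilising parameter $s$ to the family $g_\lambda$. Outside a discrete set, $\pm k!\,\mu_k(g_\lambda)$ is the Euler characteristic of the stalk at $(0,\lambda)$ of the nearby cycles of $\varpi_!\FF_2$ along $s$. These form a constructible complex, so $\mu_k$ is constant outside a discrete set. By (i), this value is the minimum.

For (iii) we may assume that $\mu_k(g)=\mu_k(f)=1$, and we take $u'$ real. Then \eqref{eq:restr} is bijective, so $W=E^k(f_{u'})\setminus E^k(g_{u'})$ has $H_c^*(W)=0$. By (S1), $H_c^*(W^G)=0$. Since $f$ has no real $k$-tuple points, $W^G$ is a $d$-manifold without boundary, and it must therefore be empty. Real $k$-tuple points of $g$ would cross the Milnor sphere of $g$ transversely and give points of $W^G$. So $g$ has none.
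\end{proof}

\section{Real smoothings of fat points}\label{sec:fat}

Let $A$ be a local $\RR$-algebra of dimension $k$ with residue field $\RR$. In the real base of a versal deformation of $A$, let $\Ccal$ be the set of points whose fibre consists of $k$ distinct real points.

\begin{definition}
The algebra $A$ \emph{has a single chamber} if $\Ccal$ is a non-empty connected germ at the origin.
\end{definition}

All the families below are weighted homogeneous with positive weights. It is therefore enough to prove that $\Ccal$ is non-empty and connected in the whole base. The first proof is the argument of Ceperley's tiling theorem for fermionic ground states \cite{Cep}.

\begin{lemma}\label{lem:corner}
Give positive weights $\omega_j$ to $x_1,\dots,x_r$, and let $I$ be spanned by all monomials of weight greater than some bound. Then $\RR[x_1,\dots,x_r]/I$ has a single chamber.
\end{lemma}

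\begin{proof}
Let $m_1,\dots,m_k$ be the monomials outside $I$. The ideals modulo which they form a basis make up a chart of $\Hilb^k(\RR^r)$. This chart is a versal deformation, and the weights contract it to $I$. In it, $\Ccal=\{\delta\neq0\}/\Sigma_k$, where $\delta=\det\big(m_i(x^{(j)})\big)$ is a function on $(\RR^r)^k$.

The $k$ lowest eigenfunctions of $\sum_j(-\partial_j^2+\omega_j^2x_j^2)$ span the products of the $m_i$ with a Gaussian, and the next eigenvalue is strictly larger. So, on antisymmetric functions on $(\RR^r)^k$, the sum of $k$ copies of this operator has a simple lowest eigenvalue. Its eigenfunction $\psi$ is $\delta$ times a Gaussian.

Multiply $\psi$ by the characteristic function of the preimage of one component of $\Ccal$. The result is antisymmetric, lies in the form domain, and has the same Rayleigh quotient as $\psi$. It is therefore a multiple of $\psi$, and $\Ccal$ is connected.
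\end{proof}

We call $\RR\{x,y\}/I$ \emph{nodal} if $I\subset\mm^2$ contains a function with non-degenerate quadratic part. By Mather's classification \cite{Mather}, the ideal is one of
\begin{gather*}
I^\pm_{a,b}=(xy,x^a\pm y^b),\qquad III_{a,b}=(xy,x^a,y^b),\\
IV_a=(x^2+y^2,x^a),\qquad V_a=(x^2+y^2,x^a,x^{a-1}y),
\end{gather*}
with $a,b\geq2$. Note that $V_2=III_{2,2}=\mm^2$. The miniversal deformation of $I^\pm_{a,b}$, for which $k=a+b$, is
\begin{equation}\label{eq:I}
xy=t,\qquad P(x)+R(y)=0.
\end{equation}
Here $P$ is monic of degree $a$, and $R$ has leading term $\pm y^b$ and no constant term. The miniversal deformation of $III_{a,b}$, for which $k=a+b-1$, is given by the maximal minors of
\begin{equation}\label{eq:III}
\begin{pmatrix}x&\alpha&R(y)\\ \beta&y&P(x)\end{pmatrix},
\end{equation}
with $P$ and $R$ monic of degrees $a-1$ and $b-1$ (see \cite{Schaps}). In this case we put $t=\alpha\beta$. Both bases have dimension $a+b$. For $IV_a$ and $V_a$ we use the same complex families with $b=a$ and the real structure $y=\bar x$.

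For $t\neq0$ the fibre lies on the curve $xy=t$. Substituting $y=t/x$ shows that it is described by the $x$-coordinates $x_1,\dots,x_k$ of its points. They are subject to the single relation
\begin{equation}\label{eq:prod}
x_1\cdots x_k=\pm t^b\ \text{ in \eqref{eq:I}},\qquad x_1\cdots x_k=(-1)^{k-1}\beta t^{b-1}\ \text{ in \eqref{eq:III}}.
\end{equation}

\begin{lemma}\label{lem:nodal}
A nodal algebra has a single chamber. Moreover, $\overline\Ccal$ contains a smooth real curve passing through the origin.
\end{lemma}

\begin{proof}
Consider \eqref{eq:I}, allowing any $a,b\geq1$ and any fixed non-zero leading coefficient of $R$. Let $\Ccal_j^\pm$ be the part of $\Ccal$ where $\pm t>0$ and exactly $j$ of the $x_i$ are negative. By \eqref{eq:prod}, it is connected, and it is non-empty exactly when $j$ has the right parity. These sets form a dense subset of $\Ccal$.

For $t=0$, take $a$ distinct points of the $x$-axis, $i$ of them negative, and $b$ distinct points of the $y$-axis, $l$ of them negative, none at the origin. Such a fibre exists exactly when $i+l$ has the right parity, and it is adjacent to $\Ccal^+_{i+l}$ and to $\Ccal^-_{i+b-l}$. The pairs $(i,l)$ are thus the squares of one colour on an $(a+1)\times(b+1)$ chessboard. The sets $\Ccal_j^\pm$ are its diagonals, and two diagonals that share a square lie in the same component of $\Ccal$. A bishop can reach all the squares of its colour, so $\Ccal$ is connected.

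For fixed $\beta\neq0$, the family \eqref{eq:III} is $xy=t$, $xP-\beta R=0$, which is of the form just treated. Hence $\Ccal$ meets each half-space $\pm\beta>0$ in a connected set, on which $\alpha$ takes both signs. The same holds with $\alpha$ and $\beta$ exchanged, so $\Ccal$ is connected.

For $V_a$, the set $\Ccal$ consists of all sets of $2a-1$ distinct points on a circle centred at the origin of $\CC$. For $IV_a$, it consists of the sets of $2a$ such points with positive product. Both are connected; the second is $\RR_{>0}$ times an open alcove of $SU(2a)$.

It remains to find the curve. For $IV_a$ and $V_a$, scale a configuration with $\sum x_j\neq0$ by real numbers of both signs. For the other types, vary only the second highest coefficient of $P$. The fibres are then supported at real points, with nodal or curvilinear local algebras. They lie in $\overline\Ccal$ by openness of versality and what has been proved.
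\end{proof}

\begin{corollary}\label{cor:small}
An algebra has a single chamber if it is curvilinear or nodal, if it has dimension at most $4$, or if it has embedding dimension two and dimension $5$.
\end{corollary}

\begin{proof}
Besides the nodal ones, these are $\RR[x]/(x^k)$, $\RR[x,y,z]/\mm^2$ and $\RR[x,y]/(x^2,xy^2,y^3)$. Lemma~\ref{lem:corner} applies to them, with weights $(4,3)$ for the last.
\end{proof}

Let $\Hilb^k(g)$ be the space of subschemes of length $k$ of the fibres of a map $g$. We say that $g$ is \emph{stable along} such a subscheme $Z$ if
\[dg(\Ocal_Z^n)+\CC^p=\Ocal_Z^p.\]
By Mather's criterion, a stable map is stable along every $Z$.

\begin{lemma}\label{lem:versal}
If $g$ is stable along $Z$, the germ of $\Hilb^k(g)$ at $Z$ is a versal deformation of $Z$.
\end{lemma}

\begin{proof}
The space $\Hilb^k(\CC^n)$ is versal at $Z$. In it, $\Hilb^k(g)$ is the zero set of the section defined by $g$ of the bundle with fibre $(\Ocal_Z/\CC)^p$. By hypothesis, the derivative of this section is already onto in the directions that change only the embedding of $Z$.
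\end{proof}

\begin{proposition}\label{prop:local}
Let $g$ be a real stable map. Assume that every real quotient of dimension at most $k$ of a local algebra of $g^\RR$ has a single chamber. Let $z$ be a real point of $D^k(g)$. Then $z$ lies in the closure of $E^k(g^\RR)$, and every locally constant function on $U^k(g^\RR)$ is constant near the image of $z$.
\end{proposition}

\begin{proof}
The map from $\Hilb^k(g)$ to the symmetric power of the source is proper. Its real fibre over $z$ is a product of spaces of ideals of fixed colength in local Artin algebras.

Such a space is connected, by a classical argument. Given ideals $I\neq I'$ of the same colength, put $J=I\cap I'$. Choose ideals $J\subset I_-\subset I$ and $J\subset J_+\subset I'$ with $\dim I/I_-=\dim J_+/J=1$. The maximal ideal annihilates the plane $(I+J_+)/I_-$. Hence a projective line of ideals joins $I$ to $I_-+J_+$, whose intersection with $I'$ is larger than $J$. Now repeat.

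By Lemma~\ref{lem:versal}, each point of the fibre lies in the closure of $U^k(g^\RR)$, and the given function is constant near it. This constant varies locally constantly along the fibre, so it is the same throughout. Properness finishes the proof.
\end{proof}

\section{Topology of multiple point spaces}\label{sec:top}

The following theorem holds for all $n<p$. In corank one, its bound on $\mu_k$ is \cite[Theorem 4.11]{BG}.

\begin{theorem}\label{thm:one}
Let $f$ be a real germ with a good stabilisation, and let $d_k>0$. Assume one of the following:
\begin{enumerate}[(a)]
\item $k\leq4$;
\item $f$ has corank two and $k\leq5$;
\item $f$ has corank one or is of type $\Sigma^{2,0}$.
\end{enumerate}
Then $U^k(f_s^\RR)$ is connected or empty. In particular, $f$ satisfies $(*_k)$.
\end{theorem}

\begin{proof}
Let $F$ be a real stable unfolding containing $f_s$. By Corollary~\ref{cor:small}, Proposition~\ref{prop:local} applies to $f_s$ and to $F$. Write $D$, $\Delta$, $E$ for the spaces of $f_s$, and put $d=d_k$.

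Let $\varepsilon:U^k(f_s^\RR)\to\FF_2$ be locally constant. We must show that it is constant. By Proposition~\ref{prop:local}, it extends to a locally constant $\Sigma_k$-invariant function on $D^G$. (Near $\partial B$ all spaces are products with an interval.) We shall realise $\varepsilon$ as the value of a class of degree $d-1$, and then extend that class to $F$.

By (S3), $\varepsilon$ is the value of a class of large degree in $H_G^*(D)$. Since $H^i(D)=0$ for $i>d$, (S2) allows us to divide this class by $\kappa$ repeatedly. We obtain $\tau\in H_G^d(D)$ with $v_\tau=\varepsilon$.

By Lemma~\ref{lem:good}, $H^*(D^G,\Delta^G)=H_c^*(E^k(f_s^\RR))$ has Euler characteristic $\pm k!\,\mu_k$. By Lemma~\ref{lem:lef}, $\dim H^*(D,\Delta)=k!\,\mu_k$. So equality holds in (S1), and $H_G^d(D,\Delta)\to H^d(D,\Delta)$ is onto. The map $H^d(D,\Delta)\to H^d(D)$ is also onto, because $H^d(\Delta)=0$. Hence some class $\sigma\in H_G^d(D)$ coming from $H_G^d(D,\Delta)$ has the same image in $H^d(D)$ as $\tau$.

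The value $v_\sigma$ vanishes on $\Delta^G$, so it is an element of $H_c^0(E^k(f_s^\RR))$. This group is zero by Lemma~\ref{lem:good}, since $d>0$. Thus $v_\sigma=0$. By (S2),
\[\tau-\sigma=\kappa\tau'\quad\text{with}\quad \tau'\in H_G^{d-1}(D),\quad v_{\tau'}=\varepsilon.\]

Lemma~\ref{lem:lef}(ii) implies that $H_G^i(E^k(F),E)=0$ for $i\leq d$. So $\tau'|_E$ extends to a class on $E^k(F)$. Its value is a locally constant function on $E^k(F^\RR)$ that extends $\varepsilon$.

Every component of $U^k(F^\RR)$ accumulates at the origin, by the conic structure. Proposition~\ref{prop:local} therefore shows that $U^k(F^\RR)$ is connected. In other words, $\Sigma_k$ permutes the components of $E^k(F^\RR)$ transitively. Since $\varepsilon$ is $\Sigma_k$-invariant, it is constant.

Finally, $U^k(f_s^\RR)$ has $\mu_k$ components without boundary. Hence $\mu_k\leq1$, and if $\mu_k=1$ there is no boundary at all.
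\end{proof}

\section{Germs of corank one}\label{sec:one}

\begin{theorem}\label{thm:corankone}
Let $f:(\CC^n,0)\to(\CC^p,0)$ be an unstable $\eqA$-finite germ of corank one and multiplicity $q$. Assume that $d_q>0$ or that $n>c(c+1)$. The following are equivalent:
\begin{enumerate}[(i)]
\item $f$ has a good real perturbation;
\item $\mu(D^k(f))\leq1$ whenever $d_k>0$;
\item $f$ is $\eqA$-equivalent to $\Phi_q$ or $\Psi_q$.
\end{enumerate}
\end{theorem}

The implication (i)$\Rightarrow$(ii) is the theorem of \cite{BG} quoted in the introduction. For the others we write $f$ as a section of a stable germ.

Consider the space of tuples $(P_0,\dots,P_c,w)$, where $w\in\CC^N$ and
\[P_0=y^q+\sum_{l=0}^{q-2}b_ly^l,\qquad P_i=\sum_{l=0}^{q-1}a_{i,l}y^l\quad(1\leq i\leq c).\]
Let $F$ be the projection to this space from the manifold where $P_0(y)=\dots=P_c(y)=0$. This is the stable corank one germ of multiplicity $q$. For some $N$, the germ $f$ is the restriction of $F$ over $\pi^{-1}(0)$, where $\pi$ is a submersion and $\pi\circ F$ is also a submersion. We abbreviate $a_i=a_{i,q-1}$ and $a=(a_1,\dots,a_c)$.

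For $k\leq q$, the space $D^k(F)$ is the manifold where $\prod_{j\leq k}(y-y_j)$ divides every $P_i$. The space $D^k(f)$ is cut out in it by $\pi$, and is an isolated complete intersection when $d_k\geq0$ \cite{MM89}. The differential at the origin of the map from $D^k(F)$ to the target has image
\[T_k=\langle\partial_{w_j},\ \partial_{a_{i,l}},\ \partial_{b_l}\ :\ l\geq k\rangle.\]
Its kernel has dimension $k$ if $k<q$. Thus $D^k(f)$ is smooth exactly when $d\pi|_{T_k}$ is onto. We also recall that an isolated complete intersection of positive dimension with $\mu=1$ is an $A_1$ hypersurface singularity \cite[Lemma 2.2]{BG}.

\begin{lemma}\label{lem:determined}
Give $w_j$ weight $1$ and $b_l$ weight $q-l$. Consider the two cases
\begin{align*}
(\Phi)\quad&\ell_0=b_{q-2}-a_1-w^2,&&\operatorname{wt}a_{i,l}=q+1-l;\\
(\Psi)\quad&\ell_0=b_{q-2}-\textstyle\sum a_i^2-w^2,&&\operatorname{wt}a_{i,l}=q-l.
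\end{align*}
In both, the ideal $J$ of derivatives of $\ell_0$ along vector fields liftable over $F$ contains all functions of weight at least $2$. Consequently, terms of weight at least $3$ added to $\ell_0$ can be removed by an automorphism of $F$.
\end{lemma}

\begin{proof}
For polynomials $X(y)$ and $M_{ij}(y)$, let $\dot P_i$ be the remainder of $XP_i'+\sum_jM_{ij}P_j$ modulo $P_0$. We add to $X$ a term independent of $y$ so that $\dot P_0$ has no term in $y^{q-1}$; this does not affect $\dot\ell_0$. The resulting vector field lifts, with $\dot y=-X(y)$. The fields $\partial_{w_j}$ lift too, so $w_j\in J$. The congruences below are modulo the square of the maximal ideal.

Taking $X=y^j$ with $1\leq j\leq q-1$ gives $\dot b_{q-2}\equiv-(j+1)b_{q-1-j}$, and $\dot a_1$ is congruent to a multiple of $a_{1,q-j}$.

In case $(\Phi)$, taking $M_{1i}=y^j$ with $0\leq j\leq q-1$ gives $\dot\ell_0\equiv-a_{i,q-1-j}$. Hence $J$ is the maximal ideal.

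In case $(\Psi)$, taking $M_{0i}=y^j$ with $0\leq j\leq q-2$ gives $\dot\ell_0\equiv a_{i,q-2-j}$. Taking $M_{ii'}=1$ gives $\dot\ell_0=-2a_ia_{i'}$. Hence $\Ocal/J$ is spanned by $1,a_1,\dots,a_c$. Since $J$ is graded, the first claim follows.

Let $\mathcal I_j$ be the ideal of functions of weight at least $j$, and let $\Theta$ be the module of liftable fields of positive weight. For $r\in\mathcal I_3$ and $j\geq3$, we have $\mathcal I_j\subset\Theta(\ell_0+\lambda r)+\mathcal I_{j+1}$ in the ring of germs at any point $(0,\lambda_0)$. By Krull's intersection theorem, $r\in\Theta(\ell_0+\lambda r)$. Integrating the corresponding vector fields along $0\leq\lambda\leq1$ proves the second claim.
\end{proof}

The sections $\ell_0=0$ of $F$ are the germs $\Phi_q$ and $\Psi_q$.

\begin{proof}[Proof of Theorem~\ref{thm:corankone}]
(ii)$\Rightarrow$(iii). We first show that $d_q>0$. Otherwise, let $k<q$ be the largest integer with $d_k>0$, so that $d_k\leq c$. The Zariski tangent space of $D^k(f)$ contains the $k$-dimensional kernel described above. By (ii), its dimension is at most $d_k+1$. Hence $k\leq c+1$ and $n=d_k+(k-1)c\leq c(c+1)$, against the hypothesis.

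Since $f$ is unstable, $d\pi$ is not onto on $T_q=\langle\partial_{w_j}\rangle$. So $D^q(f)$ is an $A_1$ singularity, and $d\pi|_{T_q}$ has corank one. After eliminating some of the $w_j$, we may assume that $\pi$ is a single function $\ell$ with $\partial_w\ell(0)=0$.

On $D^q(F)$ we have $P_i=0$ for $i\geq1$ and $P_0=\prod_{j\leq q}(y-y_j)$ with $\sum y_j=0$. Hence $b_{q-2}=-\frac12\sum y_j^2$. As $\ell$ is a Morse function there, $\partial\ell/\partial b_{q-2}(0)\neq0$ and the Hessian of $\ell$ in $w$ is non-degenerate. We normalise this derivative to be $1$.

Suppose that $\partial_a\ell(0)\neq0$. This always holds for $q=2$, since $\ell\circ F$ is a submersion. With the weights $(\Phi)$, linear changes of $w$ and of $(P_1,\dots,P_c)$ turn the initial part of $\ell$ into $\ell_0$. Lemma~\ref{lem:determined} gives $\Phi_q$.

Suppose now that $\partial_a\ell(0)=0$. With the weights $(\Psi)$, the initial part of $\ell$ is $b_{q-2}+\sum\lambda_ia_{i,q-2}$ plus a quadratic form in $(a,w)$. Replace $P_0$ by $P_0+\sum\lambda_iP_i$, and translate $y$ to remove the term in $y^{q-1}$. This is a weighted homogeneous automorphism of $F$, and it turns the initial part into $b_{q-2}+\phi(a,w)$ with $\phi$ quadratic.

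The functions $y_1,\dots,y_{q-1},a,w$ are coordinates on $D^{q-1}(F)$. In them, $\ell$ has no linear part, and its quadratic part is
\[-\tfrac12\sum_{j\leq q}y_j^2+\phi(a,w),\qquad y_q=-\sum_{j<q}y_j.\]
By (ii), $\phi$ is non-degenerate. So is its restriction to $a=0$. Completing squares in $w$ and changing $(P_1,\dots,P_c)$ linearly, we reach $\ell_0$. Lemma~\ref{lem:determined} gives $\Psi_q$.

(iii)$\Rightarrow$(i). Here $d_q=N+q-2>0$. Take the section $\ell_0=-s$ with $s>0$. It is stable: $J$ vanishes only at the origin, so elsewhere $F$ is a locally trivial unfolding of this section. The space $D^q$ of the perturbation is
\[\tfrac12\sum y_j^2+w^2=s,\qquad\sum y_j=0.\]
For $\Psi_q$, the space $D^{q-1}$ is
\[\tfrac12\sum y_j^2+\sum a_i^2+w^2=s,\qquad\sum y_j=0.\]
These complex quadrics retract equivariantly onto their real spheres. All the other non-empty spaces $D^k(f)$ are smooth, so their real and complex perturbations are contractible. By Lemma~\ref{lem:good}, the perturbation is good.
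\end{proof}

\section{Germs of higher corank}\label{sec:two}

In this section $p=n+1$ and $n\geq3$. We show that unstable germs of higher corank violate some condition $(*_k)$.

\subsection{Sections of stable germs}\label{sec:sections}
Let $Q$ be a nodal algebra of dimension $k$, with $a\geq b$. Let $F:(\CC^\nu,0)\to(\CC^{\nu+1},0)$ be the minimal stable germ with local algebra $Q$. Its source dimension $\nu=\nu(Q)$ is the codimension of the contact class \cite{Mather}:
\[\nu=2k-1\ \text{ for }I^\pm_{a,b}\text{ and }IV_a,\qquad \nu=2k\ \text{ for }III_{a,b}\text{ and }V_a.\]
In particular, a germ with local algebra $Q$ is unstable if $\nu>n$.

The space $\Hcal=\Hilb^k(F)$ is embedded in the target as the locus of fibres of length $k$. It is versal by Lemma~\ref{lem:versal}, and it has dimension $\nu-k+1=a+b$. So we identify it with the base of \eqref{eq:I} or \eqref{eq:III}. The part of $D^k(F)$ over $t\neq0$ is the smooth variety $\TT$ defined by \eqref{eq:prod}.

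Every germ $g$ with local algebra $Q$ is the pull-back of $F$ by a map $\iota:(\CC^{n+1},0)\to(\CC^{\nu+1},0)$ transverse to $F$. It is unstable exactly when $\iota$ is not a submersion \cite{Damon,MN}. Assume that $g$ is unstable. After a deformation, real if $g$ is real, $d\iota_0$ has rank $\min(\nu,n+1)$. By Lemma~\ref{lem:deform}, it is enough to prove the lemmas below in this case.

Then $g$ is the restriction of $F\times\mathrm{id}_{\CC^M}$ over $\pi^{-1}(0)$, where $M=\max(n+1-\nu,0)$. The submersion $\pi$ has $e=\max(\nu-n,1)$ components, and $\partial_w\pi(0)=0$ for the coordinates $w$ of $\CC^M$. If $e=1$, we may also assume that $d\pi$ does not vanish on a prescribed non-zero vector of $T_0\Hcal$.

Give $x,y,w_j$ the weights $b,a,b/2$. All the coordinates of $\Hcal$ have weight at least $b$. Hence $\pi$ has weighted order at least $b$ on $\Hcal\times\CC^M$. The next lemma lets us replace $\pi$ by a convenient model when looking for cycles.

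\begin{lemma}\label{lem:model}
Let $\pi_0:\Hcal\times\CC^M\to\CC^e$ be weighted homogeneous of weight $b$. Take finitely many compact cycles, each in the regular part of some fibre of $\pi_0$ on $\TT\times\CC^M$. There is a germ $g'$ with $\mu_k(g')\leq\mu_k(g)$ such that each cycle, after an arbitrarily small equivariant isotopy and a weighted rescaling, lies in the smooth part of the space $D^k$ of a stable perturbation of $g'$. If $g$, $\pi_0$ and the fibres are real, this can be done over $\RR$.
\end{lemma}

\begin{proof}
Extend $\pi_0$ to the target and put $\pi_\lambda=\pi_0+\lambda(\pi-\pi_0)$. For all but finitely many $\lambda$, this defines an $\eqA$-finite germ $g_\lambda$, with $g_1=g$. By Lemma~\ref{lem:deform}(ii), there are arbitrarily small real $\lambda$ with $\mu_k(g_\lambda)\leq\mu_k(g)$. We take $g'=g_\lambda$.

For $\lambda$ and $\rho$ small, $\rho^{-b}\pi_\lambda(\rho\cdot z)$ is close to $\pi_0(z)$ on compact sets, where $\rho\cdot z$ denotes weighted rescaling. So the cycles can be moved into its fibres, and we may choose these fibres to give stable perturbations. Rescaling by $\rho$ brings the cycles into the Milnor ball of $g'$.
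\end{proof}

A holomorphic form of degree $d_k$ is closed on $D^k$. Hence a cycle on which such a form has non-zero period is non-zero in homology.

\begin{lemma}\label{lem:positive}
If $\nu\leq n+1$, then $\mu_k(g)\geq1$. If moreover $g$ is real, it does not satisfy $(*_k)$.
\end{lemma}

\begin{proof}
Here $e=1$ and $d_k\geq k-1>0$. For the first claim we work over $\CC$. In the family \eqref{eq:III}, put $x_{a+b}=\alpha$. Then in both families $\TT$ is given by $x_1\cdots x_{a+b}=\pm t^b$. Take $\pi_0=\sum_{j\leq a+b}x_j+w^2$. Its fibre over $1$ is a cyclic covering of degree $b$ of
\[\Big\{(x,w):\ \sum x_j+w^2=1,\ \ x_1\cdots x_{a+b}\neq0\Big\}.\]

The real region $\Gamma$ where all $x_j>0$ is bounded. Its boundary lies on the divisors $x_j=0$, which have normal crossings, and the monodromy of $t$ around each of them is $e^{2\pi i/b}\neq1$. So $\Gamma$ can be regularised, by the Pochhammer construction \cite[Section 3.2]{AK}, to a compact cycle of the covering with complex coefficients. The period of $t\,dx\wedge dw/d\pi_0$ on this cycle equals its integral over $\Gamma$. This is not zero, because the integrand has constant argument. On the fibre, this form is the restriction of a polynomial form, obtained by contraction with the Euler field.

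By Lemma~\ref{lem:model}, $H^{d_k}(D^k;\CC)\neq0$ for a stable perturbation of $g'$. This group is a quotient of $H_c^{d_k}(E^k;\CC)$. Hence $\mu_k(g)\geq\mu_k(g')\geq1$.

Now let $g$ be real. We may assume that $d\pi$ does not vanish on the tangent vector of the curve of Lemma~\ref{lem:nodal}. Then $\pi$ takes both signs on $\Ccal\times\RR^M$ arbitrarily close to the origin. This germ is connected, so $\pi$ vanishes on it arbitrarily close to the origin. Thus $g$ has real $k$-tuple points.
\end{proof}

\begin{lemma}\label{lem:elliptic}
If $g$ is real with local algebra $V_a$, and $\nu-n\in\{2,3\}$, then $\mu_k(g)\geq2$.
\end{lemma}

\begin{proof}
Here $k=2a-1$, $M=0$ and $d_k=k+1-e>0$. On $\TT$ we have $\prod x_j=\beta t^{a-1}$ and $y_j=t/x_j$. The functions $\alpha$, $\beta$, $\sum x_j$ and $\sum y_j$ on $\Hcal$ all have weight $b=a$.

Let $e=3$. Take the real map $\pi_0$ whose components on real points are $\operatorname{Re}\beta$, $\operatorname{Im}\beta$ and $\sum(x_j+y_j)$. The real locus of $\beta=1$ is the torus $x_j=e^{i\theta_j}$, $\sum\theta_j\equiv0$. On it, the last component is $2\sum\cos\theta_j$.

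Since $\cos(2\pi/k)\neq0$, this function has non-degenerate local extrema at the two points $\theta_1=\dots=\theta_k=\pm2\pi/k$. They have the same type and the same value. So a nearby level contains two disjoint invariant spheres of dimension $d_k$. By Lemma~\ref{lem:model}, the space $U^k$ of a real stable perturbation of $g'$ has at least two components without boundary. Lemma~\ref{lem:good} gives $\mu_k(g')\geq2$.

Let $e=2$, so that $d_k=k-1$ is even. We work over $\CC$ with $\pi_0=(\alpha,\beta+\eta\sum x_j)$, and we construct two alternating classes.

For $\eta=0$, the fibre over $(1,1)$ contains the torus $T=\{|x_j|=1,\ \prod x_j=1\}$. Its class is alternating and has self-intersection zero. The period of $y_1dx_1\wedge\dots\wedge y_{k-1}dx_{k-1}$ on it is $(2\pi i)^{k-1}$. These properties persist for small $\eta\neq0$, which we now fix.

On $\alpha=1$ we have $\prod x_j=t^a$, and the second component of $\pi_0$ is $t+\eta\sum x_j$. This function has a critical point at $x_1=\dots=x_k=-t/(a\eta)$, where $t^{a-1}=(-a\eta)^k$. In the coordinates $\log x_j$, the eigenvalues of its Hessian are $-t/a$ and $t(k-a)/a^2$, so the point is non-degenerate. A nearby fibre therefore contains a vanishing sphere $S$. Its class is alternating, and $S\cdot S=\pm2$.

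Apply Lemma~\ref{lem:model}. The stable perturbations of $g'$ form a connected, locally trivial family. So we may transport $T$ and $S$ into the smooth part of one space $D^k$. The intersection number with a compact cycle in the smooth part depends only on the class of the other cycle in $H_{d_k}(D^k;\QQ)$. If $\mu_k(g')\leq1$, then $[S]=r[T]$ for some $r$, because $[T]\neq0$. This gives $S\cdot S=r^2\,T\cdot T=0$, a contradiction.
\end{proof}

\subsection{Germs of type $\Sigma^{2,0}$}

\begin{proposition}\label{prop:nodal}
An unstable real germ of type $\Sigma^{2,0}$ and multiplicity $q$ violates $(*_k)$ for some $k\leq q$ with $d_k>0$.
\end{proposition}

\begin{proof}
A deformation of the three generators of the local ideal induces a deformation of the germ. We use the following real deformations:
\begin{align*}
(xy,\ x^a\pm y^b,\ \epsilon y^b)&:\quad I^\pm_{a,b}\to III_{a,b};\\
(xy,\ x^a,\ y^b+\epsilon x^{a-1})&:\quad III_{a,b}\to I^\pm_{a-1,b}\qquad(a\geq3);\\
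(x^2+y^2,\ x^a,\ \epsilon x^{a-1}y)&:\quad IV_a\to V_a;\\
(x^2+y^2,\ x^a+\epsilon x^{a-1},\ x^{a-1}y)&:\quad V_a\to IV_{a-1}\qquad(a\geq3).
\end{align*}
The first three lower $\nu$ by one and the last lowers it by three. None of them raises the multiplicity.

Apply them until either $\nu\leq n+1$, or the algebra is $V_a$ with $\nu-n\in\{2,3\}$. The process stops at the latest at $III_{2,2}=V_2$, where $\nu=6\leq n+3$. After each step $\nu\geq n+1$, so the germ remains unstable. The final germ violates $(*_k)$ by Lemma~\ref{lem:positive} or Lemma~\ref{lem:elliptic}, where $k$ is its multiplicity. By Lemma~\ref{lem:deform}(iii), so does the original germ.
\end{proof}

\subsection{The remaining germs for $n\leq9$}

\begin{proposition}\label{prop:rest}
Let $3\leq n\leq9$ and let $f$ be a real germ.
\begin{enumerate}[(i)]
\item If $f$ has corank two and is not of type $\Sigma^{2,0}$, it violates $(*_k)$ for some $k\leq5$.
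\item If $f$ has corank at least three, it violates $(*_3)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) In suitable real coordinates, the three generators of the local ideal lie in $(x^2)+\mm^3$. Replace $x^2$ by $x^2-\epsilon y^2$ in their quadratic parts, with $\epsilon>0$. They now lie in the ideal $(x^2-\epsilon y^2)+\mm^3$, which is of type $III_{3,3}$. After a further small generic perturbation they generate it. The resulting germ has multiplicity $5$, and it is unstable because $\nu=10>n$. Apply Proposition~\ref{prop:nodal} and Lemma~\ref{lem:deform}(iii).

(ii) Let $K$ and $C$ be the kernel and cokernel of $df_0$, of dimensions $r\geq3$ and $r+1$. The second derivative of $f$ defines a linear map $\CC^n\to\operatorname{Hom}(K,C)$. The annihilator $L\subset K\otimes C^*$ of its image has codimension at most $n$.

For a plane $V\subset K$, let $Z_V$ be the first order neighbourhood of the origin in $V$. Then $f$ fails to be stable along $Z_V$ exactly when $L\cap(V\otimes C^*)\neq0$. The tensors of rank at most two form a cone of dimension $4r-2\geq10>n$. So this failure occurs for some complex plane $V$.

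We claim that, for such a plane, $f$ deforms to an unstable germ with local algebra $III_{2,2}$, and that the deformation can be taken real if $V$ is real. Let $\partial_x\otimes\lambda_1+\partial_y\otimes\lambda_2$ be a non-zero element of $L\cap(V\otimes C^*)$. Consider the germs $h$ that satisfy
\[dh_0|_V=0,\qquad\lambda_i\circ dh_0=0,\qquad\lambda_1d^2h_0(\partial_x,\cdot)+\lambda_2d^2h_0(\partial_y,\cdot)=0.\]
They form a linear space containing $f$, and all of them are unstable.

This space contains the germ $(z,x^2,xy,y^2)$ for suitable linear coordinates. Indeed, let $Y_1,Y_2,Y_3$ be the last three target coordinates. If the $\lambda_i$ are independent, arrange that $(\lambda_1,\lambda_2)=(Y_1,-2Y_2)$. If they are not, change the basis of $V$ and arrange that $(\lambda_1,\lambda_2)=(Y_3,0)$. Hence a generic member of the space has local algebra $III_{2,2}$, which proves the claim.

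Now fix a real plane $V_0\subset K$. If $f$ is not stable along $Z_{V_0}$, the claim and Proposition~\ref{prop:nodal} show that $f$ violates $(*_3)$. (For the algebra $III_{2,2}$, the proof of that proposition gives $k=3$.)

If $f$ is stable along $Z_{V_0}$, then $n\geq2(r+1)$, and $f$ has real triple points by Lemmas~\ref{lem:versal} and~\ref{lem:nodal}. Applying the claim to the complex plane $V$, together with Lemmas~\ref{lem:positive} and~\ref{lem:deform}(i), gives $\mu_3(f)\geq1$. So $(*_3)$ fails again.
\end{proof}

\section{Germs from $\CC^n$ to $\CC^{n+1}$}\label{sec:final}

\begin{theorem}\label{main}
Let $f:(\CC^n,0)\to(\CC^{n+1},0)$, $n\geq3$, be unstable and $\eqA$-finite. Assume that $n\leq9$, or that $f$ has corank one, or that $f$ is of type $\Sigma^{2,0}$. The following are equivalent:
\begin{enumerate}[(i)]
\item $f$ has a good real perturbation;
\item $f$ has corank one and $\mu(D^k(f))\leq1$ whenever $d_k>0$;
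\item $f$ is $\eqA$-equivalent to $\Phi_q$ with $2\leq q\leq(n+3)/2$, or to $\Psi_q$ with $3\leq q\leq(n+3)/2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i), and replace $f$ by a real form with a good stabilisation. If $f$ had corank at least two, Proposition~\ref{prop:nodal} or Proposition~\ref{prop:rest} would contradict Theorem~\ref{thm:one}. So $f$ has corank one. Since $n>2=c(c+1)$, all the implications now follow from Theorem~\ref{thm:corankone}. The bound on $q$ is the condition $N\geq0$.
\end{proof}

\begin{corollary}
For $3\leq n\leq9$, exactly $2\lfloor(n+1)/2\rfloor-1$ classes of unstable $\eqA$-finite germs $(\CC^n,0)\to(\CC^{n+1},0)$ have a good real perturbation. They all have image Milnor number $1$ or $2$.
\end{corollary}

\begin{proof}
The image Milnor number is $\sum_k\mu_k$. By the proof of Theorem~\ref{thm:corankone}, it is $1$ for $\Phi_q$ and $2$ for $\Psi_q$. Together with the multiplicity, it distinguishes the germs in the list.
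\end{proof}

For $n=3$ these are the germs $A_1$, $P_1$ and $Q_2$ found in \cite[Section 7]{BG} by inspecting tables of corank one germs. There are no others, of any codimension or corank.

\begin{remark}\label{rem:open}
The hypothesis $n\geq3$ is needed, since for $n=2$ the infinite series $H_k$ has good real perturbations \cite{MM96}. We expect the other hypotheses of Theorem~\ref{main} to be unnecessary in the nice dimensions, but we have not proved this. Any further example there would have $10\leq n\leq14$, and would have corank at least three or be of corank two and not of type $\Sigma^{2,0}$. To treat these germs by the present method, one would need Corollary~\ref{cor:small} and the lemmas of Section~\ref{sec:sections} for larger algebras.
\end{remark}

\end{document}
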